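# Locally Edge Private Graphon Estimation: The Spectral Rate Is Minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can a network be estimated when every edge must remain private and no curator is trusted with the data? We answer this question, up to logarithmic factors, for sparse graphon models at any fixed privacy level. The nodes may exchange polynomially many adaptively chosen messages, and computation is unlimited. For $p$ nodes and degrees of order $d\le p^{1/10}$, the minimax risk is $\min(1,k/d)$ over $k$-block models and $d^{-2\alpha/(2\alpha+1)}$ over $\alpha$-Hölder graphons. These are the rates of singular value thresholding. Jittering is inconsistent in this regime, while a trusted curator attains $(\log p)/d$ except for very rough graphons or very many blocks. Thus a barrier that is only conjectured for efficient algorithms is an unconditional barrier for locally private ones. For $k\le\sqrt d$ we extend the result to degrees close to $\sqrt{p/k}$.

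## 1. Introduction.

A record of who is linked to whom is both useful and sensitive. Edge differential privacy requires that a release reveal little about any single link. The statistical question is how much accuracy this costs.

Chang, Hu, Kolaczyk, Yao and Yi (2024) studied this question for the $\beta$-model under jittering, which flips each entry of the adjacency matrix at random (Karwa, Krivitsky and Slavković, 2017). Jittering needs no trusted party and supports many analyses. For the same model, Karwa and Slavković (2016) analysed noisy degrees, and Mandal and Nandy (2026) obtained minimax rates for estimators based on them. Degrees are sufficient in the $\beta$-model, so it is clear what the nodes should report. For a network of unknown structure it is not.

We therefore optimize over all *local protocols*, in which each node sees only its own links and posts messages that may depend on everything posted earlier. We work in the graphon model, where two non-private benchmarks are known.

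The first is the minimax rate (Gao, Lu and Zhou, 2015; Klopp, Tsybakov and Verzelen, 2017). In sparse networks with moderately many blocks it is about $(\log k)/d$. The second is the rate of universal singular value thresholding (USVT), namely $k/d$ for $k$ blocks and $d^{-2\alpha/(2\alpha+1)}$ for smoothness $\alpha$ (Chatterjee, 2015; Xu, 2018). Luo and Gao (2024) gave evidence that the gap is computational. Their bounds hold for low-degree polynomial estimators, and match USVT for block models with not too many blocks, but not for Hölder classes.

The contributions are as follows.

- First, we prove that no local protocol can estimate a sparse block model below a constant multiple of the Kesten–Stigum threshold. The number of blocks may grow with the network (Theorem 2).
- Second, we give one purely private local protocol that attains the USVT rates up to logarithms, without knowing $k$ or $\alpha$ (Theorem 1).
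- Third, these results determine the minimax rate (Theorem 3). They separate local protocols polynomially from both jittering and a trusted curator (Proposition 1).
- Lastly, a different argument extends the block model rate to denser networks (Theorem 4).

Local edge privacy is studied by Imola, Murakami and Chaudhuri (2021), Dhulipala et al. (2022) and Eden et al. (2023). The last paper proves interactive lower bounds for worst-case triangle counting, and Chen and Peng (2026) examine the power of interaction for subgraph counts. For block models, Hehir, Slavković and Niu (2022) analyse jittering, Mukherjee and Suppakitpaisarn (2025) use a locally private power iteration, and Chen et al. (2023) assume a trusted curator. We know of no earlier minimax rate for graphon estimation over interactive local protocols.

For independent records, local privacy is polynomially equivalent to the statistical query model (Kasiviswanathan et al., 2011). That reduction does not apply here, because a node holds many edges, shares each with another node, and protects them only one at a time.

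Section 2 defines local protocols. Section 3 gives the main results and Section 4 the extension. All proofs are in the Appendix.

*Notation.* We write $[p]=\{1,\dots,p\}$ and $h^+=\max(h,0)$. The operator and Frobenius norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$, and $s_l(\cdot)$ is the $l$th largest singular value. Positive constants $c,C$ may change between occurrences. All statements are for sufficiently large $p$.

## 2. Local edge differential privacy.

### 2.1. Definition.

Let $X$ be the adjacency matrix of a simple undirected graph on $[p]$. A release mechanism $Q(\cdot\mid X)$ is *$\pi$-edge differentially private* if $Q(t\mid X)\le e^\pi Q(t\mid X')$ for every output $t$ whenever $X$ and $X'$ differ in one edge.

**Definition 1.** In a *local protocol*, public random coins are drawn and then $R$ messages are posted in turn. At each step the coins and the earlier messages determine which node speaks. Its message is a function of these, of its own row of $X$, and of its private coins. The protocol is *$\pi$-private* if the full transcript is $\pi$-edge differentially private for every value of the public coins.

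Messages lie in countable sets and may have any length. Throughout, $R\le p^A$ for an arbitrary fixed $A\ge2$. The definition includes jittering, noisy degrees, and adaptive compositions of pure local randomizers with total budget $\pi$ per edge.

### 2.2. The structure of a local release.

Fix the public coins. Let $Q(t\mid X)$ be the probability that the transcript begins with $t$, and consider only $t$ for which it is positive. Let $\tau_{ij}$ be the ratio of $Q(t\mid X)$ with $X_{ij}=1$ to its value with $X_{ij}=0$. Our lower bounds use locality only through the following standard fact.

**Lemma 1.** *For a $\pi$-private local protocol, $e^{-\pi}\le\tau_{ij}\le e^\pi$, and $\tau_{ij}$ is a function of row $i$ times a function of row $j$. Appending a message by node $l$ multiplies $Q(t\mid X)$ by a function of row $l$. One edge changes this function by a factor of at most $e^{2\pi}$.*

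## 3. Locally private graphon estimation.

### 3.1. The graphon model.

Let $d\ge1$ be known and put $\rho=d/p$. The edges are independent, with
$$\mathbb P(X_{ij}=1)=P_{ij}=\rho f(\xi_i,\xi_j),$$
where $f:[0,1]^2\to[0,2]$ is symmetric. As in Gao, Lu and Zhou (2015), the positions $\xi_i$ are unknown and arbitrary.

Let $\mathcal B_k$ contain the matrices $P$ that are constant on the blocks of some partition of the nodes into at most $k$ groups. Let $\mathcal H_\alpha$ contain those for which $f$ has $\alpha$-Hölder norm at most a fixed $L\ge2$. The loss is
$$\mathcal L(\hat P,P)=d^{-2}\sum_{i\ne j}(\hat P_{ij}-P_{ij})^2 .$$
We write $\mathcal R^{\rm loc}$, $\mathcal R^{\rm cen}$ and $\mathcal R^{\rm jit}$ for the minimax risks over $\pi$-private local protocols, all $\pi$-private mechanisms, and $\pi$-private jittering, respectively.

### 3.2. A private spectral estimator.

We use a noisy subspace iteration in the manner of Hardt and Price (2014). Laplace noise would be too large, so we use the following form of the recursive mechanism of Hardt and Talwar (2010); see also Nikolov, Talwar and Zhang (2013).

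**Lemma 2.** *Let $v_1,\dots,v_p\in\mathbb R^m$ have norms at most $\ell$, where $m\le p$. There is a symmetric log-concave random vector $\Xi$, with covariance at most $C(\ell/\pi)^2(\log p)^6I_m$, such that $x\mapsto\sum_jx_jv_j+\Xi$ is $\pi$-private under a change of one bit of $x\in\{0,1\}^p$.*

Let $\pi\le1$ and let $C_0$ be a large absolute constant. Set
$$\sigma^2=\frac{C_0\,d\log^7p}{\pi},\quad m=\Big\lceil\frac{40d^2}{\sigma^2}+\log^2p\Big\rceil,\quad \ell=10\sqrt{m/p},\quad n=\lceil\log_2p\rceil+6 .$$
If $\sigma\ge d$, output $\hat P=0$. Otherwise proceed as follows.

**Algorithm 1.**

1. Publicly assign each pair of nodes to an independent uniform round in $[n]$. Let $X^t$ contain the edges assigned to round $t$.
2. Draw public $p\times m$ matrices $G_0,\dots,G_n$ with independent $N(0,\sigma^2/p)$ entries. Put $Y_0=G_0$.
3. For $t=1,\dots,n$:
   - Put $V_t=Y_{t-1}(Y_{t-1}^\top Y_{t-1})^{-1/2}$. If a row of $V_t$ has norm above $\ell$, stop and output $0$.
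   - Each node posts its row of $X^tV_t$ using Lemma 2 at level $\pi/2$, rounded to multiples of $p^{-10}$.
   - Let $D_t$ be $n$ times the posted matrix, and put $Y_t=D_t+G_t$.
4. Keep the singular components of $D_nV_n^\top$ with singular value above $282\sigma$. Clip the entries to $[0,2\rho]$ to obtain $\hat P$.

Each edge enters only two messages, so the protocol is $\pi$-private.

**Theorem 1.** *Let $d\le\sqrt p/\log p$. For every symmetric $P$ with entries in $[0,2\rho]$,*
$$\mathbb E\,\mathcal L(\hat P,P)\le\frac C{d^2}\min_{r\ge0}\Big\{r\sigma^2+\sum_{l>r}s_l^2(P)\Big\}+\frac C{p^2}.$$

### 3.3. The lower bound and the minimax rate.

Let $K$ be a symmetric $k\times k$ matrix with zero row sums and entries $\pm\theta$, where $\theta\le1/2$ and $k\le p$. Draw labels $u_1,\dots,u_p$ independently and uniformly from $[k]$, and set
$$P_{ij}=\rho\{1+K(u_i,u_j)\},\qquad \lambda=d\,(\|K\|_{\rm op}/k)^2. \tag{3.1}$$
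The value $\lambda=1$ is the Kesten–Stigum threshold, the conjectured limit of efficient recovery (Decelle et al., 2011). The estimator $\hat P_{ij}\equiv\rho$, which ignores the data, has loss at most $\theta^2$.

**Theorem 2.** *For every $\pi_0>0$ there is $c_0>0$ with the following property. Suppose that $\pi\le\pi_0$, $d\le p^{1/10}$ and $\lambda\le c_0$. Then, uniformly over all estimators based on $\pi$-private local protocols,*
$$\mathbb E\,\mathcal L(\hat P,P)\ge\{1-o(1)\}\theta^2-p^{-1/5}.$$

A Hadamard matrix gives $\lambda=2d\theta^2/k$. This leads to our main result.

**Theorem 3.** *Fix $\pi>0$ and $\alpha>0$. For all $1\le d\le p^{1/10}$ and all $k\ge2$,*
$$c\min\Big(1,\frac kd\Big)\le\mathcal R^{\rm loc}(\mathcal B_k)\le C\min\Big(1,\frac{k\log^7p}{d}\Big),$$
$$c\,d^{-2\alpha/(2\alpha+1)}\le\mathcal R^{\rm loc}(\mathcal H_\alpha)\le C\Big(\frac{\log^7p}{d}\Big)^{2\alpha/(2\alpha+1)} .$$
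*The constants depend only on $\pi$, $\alpha$ and $L$.*

The next proposition locates this rate between the two usual alternatives. Both parts use standard arguments. Part (a) follows the private least squares approach of Borgs, Chayes and Smith (2015).

**Proposition 1.** *Fix $\pi>0$ and let $d\le p^{1/10}$.*

*(a) If $k\le p^{1/3}$ and $\alpha\ge1/6$, then $\mathcal R^{\rm cen}(\mathcal B_k)$ and $\mathcal R^{\rm cen}(\mathcal H_\alpha)$ are at most $C(\log p)/d$.*

*(b) $\mathcal R^{\rm jit}(\mathcal B_2)$ and $\mathcal R^{\rm jit}(\mathcal H_\alpha)$ are at least $c$.*

**Remark 1.** Under the conditions of Proposition 1, with $k\le d$, the rates up to logarithms are as follows.

| Release | $k$ blocks | $\alpha$-Hölder |
|---|---|---|
| Jittering | $1$ | $1$ |
| Best local protocol | $k/d$ | $d^{-2\alpha/(2\alpha+1)}$ |
| Trusted curator | $1/d$ | $1/d$ |

The loss from removing the curator is therefore polynomial, and it remains at every fixed privacy level, however large.

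**Remark 2.** The proof of Theorem 2 runs the protocol until it begins to learn the labels. Up to that time, a cavity recursion in the spirit of Decelle et al. (2011) contracts the information about each label by a factor of order $\lambda$. Hence that time is unlikely to arrive.

Stopping according to the true labels could itself leak them. We prevent this with the sparse vector technique (Dwork and Roth, 2014), used here only as a proof device. The moment bounds use single-site resampling as in Chatterjee (2007).

## 4. Extension to denser networks.

When $k\le\sqrt d$, planted communities give a second lower bound that tolerates much larger degrees.

**Theorem 4.** *Fix $\pi>0$. If $d\ge\log^3p$, $2\le k\le\sqrt d$ and $kd^2\le p$, then*
$$\mathcal R^{\rm loc}(\mathcal B_k)\ge\frac{ck}{d\log^2p},$$
*where $c$ depends only on $\pi$ and $A$.*

By Theorem 1, this is sharp up to logarithms whenever $d\le\sqrt p/\log p$.

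**Remark 3.** We do not determine the logarithmic factors, the sharp dependence on $\pi$ as $\pi\to0$, or the rate in dense networks. The lower bounds are proved for pure differential privacy. Some restriction on density is necessary: for $d\asymp p$ and fixed $\pi$, jittering costs only a constant factor.

## Appendix A. Proofs of Lemma 1 and Theorem 2.

*Proof of Lemma 1.* The private coins of different nodes are independent. Hence $Q(t\mid X)=\prod_if_i$, where $f_i$ is the probability that the coins of node $i$ produce its messages in $t$. The factor $f_i$ depends on $X$ only through row $i$, and a new message changes only the speaker's factor. Every prefix of the transcript is $\pi$-private by post-processing. The claims follow. ∎

For Theorem 2, fix the public coins. Constants depend only on $\pi_0$ unless indicated. Put
$$\Delta=4p^{1/10},\quad\delta=p^{-1/8},\quad b=p^{-0.13},\quad\kappa=p^{-0.77},\quad\zeta=\Delta^3\kappa=64p^{-0.47},$$
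so that $\rho/b\le\kappa$.

Under every law below, all degrees are at most $\Delta$ except with probability $\exp(-cp^{1/10})$. Our integrands are bounded by fixed powers of $p$, so we use this degree bound without further comment.

For functions on $[k]$, write $\langle\varphi,\gamma\rangle=k^{-1}\sum_a\varphi(a)\gamma(a)$, with associated norm $\|\cdot\|$. Put $K_a=K(a,\cdot)$. Let $X_{-j}$ denote the entries for pairs not containing $j$.

### A.1. Cavity densities and a stopping rule.

Fix a transcript prefix $t$, distinct nodes $l,j$, and $e\in\{0,1\}$. Form $X'$ from $X$ in three steps:

1. Delete all edges at $j$.
2. Set $X'_{lj}=e$.
3. Redraw the other entries of row $l$ as though $u_l=a$.

Let $\gamma^e_{lj}(a)$ be proportional to $\mathbb E\,Q(t\mid X')$, where the expectation is over the redrawn entries. Normalize it so that $\langle1,\gamma_{lj}^e\rangle=1$. Define
$$\chi_{lj}=\sum_{e=0}^1\min(1,\|\gamma^e_{lj}-1\|),\qquad A_j=\frac1p\sum_{l\ne j}\chi_{lj},\qquad M=\max_jA_j .$$
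The density $\gamma^e_{lj}$ does not depend on the labels or rows of $l$ and $j$.

Tilt the law of the redrawn row by $Q(t\mid X')$. By privacy, each entry then equals one with conditional probability at most $C\rho$. Consequently, multiplying the integrand by a function of at most two entries, with bounded ratios, multiplies the integral by $1+O(\rho)$ times the value of that function at zero. With Lemma 1 this gives the following fact.

**(F)** Each of these operations changes $\log\gamma^e_{lj}$ uniformly by $O(\rho)$: changing one label, changing one edge, restoring one deleted edge at $j$, and appending a message by a node other than $l$.

A message by $l$ can change only one term of each $A_j$ by more than $O(\rho)$. Since $1/p\le\rho$, every $A_j$, and hence $M$, changes by $O(\rho)$ under one label change, edge change or message.

Let $M_s$ be the value of $M$ after $s$ messages, so $M_0=0$. Draw independent Laplace variables $\nu,\nu_0,\nu_1,\dots$ of scale $b$. Stop at the first $s<R$ with $M_s+\nu_s\ge\delta+\nu$, and at $R$ if there is none. Let $T$ be the stopped transcript. Then
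$$\mathbb P(T=t\mid u,X)=Q(t\mid X)\,W(t,u,X),$$
where $W$ is the probability of stopping exactly at the end of $t$.

If every $M_s$ changes by at most $\eta$, then $\log W$ changes by at most $3\eta/b$. To see this, shift $\nu$ by $\eta$ and the last $\nu_s$ by $2\eta$, as in Dwork and Roth (2014, Theorem 3.23). Thus:

**(W)** One label or edge changes $\log W$ by $O(\kappa)$.

Also $\delta/b=p^{0.005}$. So, for every $(u,X)$ and outside an event of superpolynomially small probability,
$$M\le2\delta\ \text{ at }T,\qquad\text{and}\qquad M\ge\delta/2\ \text{ at $T$ if the rule stops before }R. \tag{A.1}$$
From now on, all cavity quantities are evaluated at $T$.

### A.2. Resampling one node.

Fix $j\ne i$, $e\in\{0,1\}$ and $a\in[k]$, and put $\varphi=K_a$. For $v\in[0,1]$, define a law $\mathbb P_v$ as follows.

1. Draw $u_{-j}$ and $X_{-j}$ from (3.1), and set $u_j=1$.
2. Draw row $j$, denoted $x$, with $x_i=e$ and independent $x_l\sim{\rm Bernoulli}[\rho\{1+v\varphi(u_l)\}]$ for $l\notin\{i,j\}$.
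3. Run the stopped protocol.

Let $m_v$ be the mass function of $\omega=(T,u_{-j},X_{-j})$. We write $m_v^a$ when $a$ matters; $m_0$ does not depend on $a$. The score of $\omega$ is
$$Y=\partial_v\log m_v=\mathbb E_v\Big(\sum_{l\notin\{i,j\}}S_l\,\Big|\,\omega\Big),\qquad S_l=\frac{x_l\varphi(u_l)}{1+v\varphi(u_l)}-\frac{\rho(1-x_l)\varphi(u_l)}{1-\rho-\rho v\varphi(u_l)} .$$
Define
$$\bar S_l=\frac{x_l\langle\varphi,\gamma^1_{lj}\rangle}{1+v\langle\varphi,\gamma^1_{lj}\rangle}-\frac{\rho(1-x_l)\langle\varphi,\gamma^0_{lj}\rangle}{1-\rho-\rho v\langle\varphi,\gamma^0_{lj}\rangle},\qquad\bar S=\sum_{l\notin\{i,j\}}\bar S_l .$$
Since $\varphi$ has mean zero, $|\bar S_l|\le C(x_l+\rho)\chi_{lj}$.

To *reset* node $l$ means to set $u_l=1$ and delete its edges other than $\{l,j\}$, keeping $T$ fixed.

**Lemma 3.** *Let $l\notin\{i,j\}$.*

*(a) We have $\mathbb E_v(x_l\mid\omega)\le C\rho$ and $|Y|\le Cd$. Resetting $l$ changes $Y$ by at most $C\Delta^2\kappa$.*

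*(b) If resetting $l$ changes a function $G$ of $(T,u,X)$ by at most $g$, then*
$$|\mathbb E_v\{(S_l-\bar S_l)G\}|\le C\,\mathbb E_v\{(x_l+\rho)(g+\Delta\kappa|G|)\}.$$

*Proof.* (a) By privacy and (W), each free entry of $x$ has conditional probability at most $C\rho$, given $\omega$ and the other entries. This gives the first two bounds.

Change one label or edge in $\omega$. By Lemma 1 and (W), the conditional density of $x$ is multiplied by $1+O(\kappa+x_m+x_{m'})$, where $m,m'$ are the nodes involved. The fixed entry $x_i$ can be omitted here, because its contribution cancels on normalization. A label change also alters one term $S_m$, by $O(x_m+\rho)$.

Since $\sum_m|S_m|\le C(\sum_mx_m+d)$, the change in $Y$ is $O(d\kappa)$. A reset consists of at most $\Delta+1$ such changes.

(b) Let $\mathcal F_l=\sigma(T,u_{-l},X_{-l},x_l)$. Sum over the remaining entries of row $l$, using (F) to restore the edges at $j$ and (W) to remove $W$. This shows that
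$$\mathbb P_v(u_l=a'\mid\mathcal F_l)\ \propto\ \mathbb P_v(x_l\mid u_l=a')\,\gamma^{x_l}_{lj}(a')\,e^{O(\Delta\kappa)} .$$
Therefore $\mathbb E_v(S_l\mid\mathcal F_l)=\bar S_l+O\{(x_l+\rho)\Delta\kappa\}$. The value of $G$ after the reset is $\mathcal F_l$-measurable, so it is orthogonal to $S_l-\mathbb E_v(S_l\mid\mathcal F_l)$. The bound follows. ∎

### A.3. All likelihood ratios are close to one.

Put $N_j=dA_j+p^{-0.23}$, which is a function of $\omega$.

**Lemma 4.** *With probability $1-O(p^{-20})$ under both $\mathbb P_v$ and $\mathbb P_0$,*
$$|\log(m_v/m_0)|\le p^{0.002}N_j\le p^{-0.02}.$$

*Proof.* Fix $r=10^4$. Put $\hat Y=Y/N_j$ and $G=\hat Y^{r-1}/N_j$, so that $\mathbb E_v\hat Y^r=\sum_l\mathbb E_v(S_lG)$.

A reset changes both $Y$ and $N_j$ by $O(\Delta^2\kappa)=o(N_j)$. It therefore changes $G$ by at most $C_r\Delta^2\kappa N_j^{-2}(1+|\hat Y|)^{r-1}$. We have $\sum_l(x_l+\rho)\le2\Delta$ and $\zeta/N_j^2=o(1)$. Lemma 3(b) gives
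$$\mathbb E_v\hat Y^r\le\mathbb E_v(\bar SG)+o(1)\,\mathbb E_v(1+|\hat Y|)^{r-1}.$$
By Lemma 3(a), $\mathbb E_v(|\bar S|\mid\omega)\le CdA_j\le CN_j$. Thus $\mathbb E_v\hat Y^r\le C\,\mathbb E_v(1+|\hat Y|)^{r-1}$, and so $\mathbb E_v\hat Y^r\le C_r$.

Since $\partial_vm_v^{1/r}=m_v^{1/r}Y/r$, integration in $v$ gives
$$\sum_\omega N_j^{-r}\,\big|m_v^{1/r}-m_0^{1/r}\big|^r\le C_r .$$
By (A.1), we may assume $N_j\le3p^{-0.025}$. Where in addition $|\log(m_v/m_0)|>p^{0.002}N_j$, the summand is at least $c_rp^{20}\max(m_v,m_0)$. This proves the lemma. ∎

We need two consequences. Let $\mathbb P$ and $\mathbb E$ refer to model (3.1) with the stopped protocol.

First, one edge and one label change $QW$ by a bounded factor. So the mass function of $\omega$ under $\mathbb P$ is within a constant factor of $k^{-1}\sum_am_1^a$. By Lemma 4, every function $g(\omega)\in[0,1]$ satisfies
$$\mathbb E_vg\le C\,\mathbb Eg+O(p^{-20}),\qquad\mathbb Eg\le C\,\mathbb E_0g+O(p^{-20}). \tag{A.2}$$

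Second, (F) and (W) give
$$\gamma^e_{ji}(a)\ \propto\ (m_1^a/m_0)\,e^{O(\Delta\kappa)}. \tag{A.3}$$
Apply Lemma 4 under $\mathbb P_0$ for all $a$, then (A.2), and then a union bound over $(j,i,e)$. With $\mathbb P$-probability $1-O(p^{-17})$,
$$\|\gamma_{ji}^e-1\|\le Cp^{0.002}N_j\le1\qquad\text{for all }j\ne i\text{ and }e. \tag{A.4}$$

### A.4. Contraction.

**Lemma 5.** *If $c_0$ is small enough, then $B:=\max_{i\ne j}\mathbb E\chi_{ji}^2\le C\zeta$.*

*Proof.* Lemma 3 with $G=Y$ gives $\mathbb E_vY^2\le\mathbb E_v(\bar SY)+C\zeta$. Hence
$$\mathbb E_vY^2\le\mathbb E_v\bar S^2+C\zeta .$$

Let $l\ne l'$. Then $\mathbb E_v(S_lS_{l'})=0$, because the entries of $x$ are drawn independently. Apply Lemma 3(b) twice:

- at $l$, with $G=S_{l'}$ and $g=0$;
- at $l'$, with $G=\bar S_l$ and $g=C(x_l+\rho)\Delta\rho$, which is valid by (F).

This yields $|\mathbb E_v(\bar S_l\bar S_{l'})|\le C\rho^2\Delta\kappa$. So the off-diagonal terms of $\mathbb E_v\bar S^2$ sum to $O(\zeta)$.

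For the diagonal terms, Lemma 3(a) and (A.2) give
$$\sum_l\mathbb E_v\bar S_l^2\le C\rho\sum_l\mathbb E\langle K_a,\gamma^1_{lj}\rangle^2+C\zeta .$$
The expectation on the right is under a law that does not depend on $a$. Every density $\gamma$ satisfies
$$\frac1k\sum_a\langle K_a,\gamma\rangle^2\le\min\Big\{1,\frac\lambda d\|\gamma-1\|^2\Big\}.$$
By (A.4), the average over $a$ of $\mathbb E_vY^2$ is therefore at most $C\lambda B+C\zeta$.

Finally,
$$\sum_\omega\big(\sqrt{m_1^a}-\sqrt{m_0}\big)^2\le\frac14\int_0^1\mathbb E_vY^2\,dv .$$
When all ratios $m_1^a/m_0$ lie in $[1/2,2]$, (A.3) gives
$$\|\gamma^e_{ji}-1\|^2\le\frac Ck\sum_a\big(\sqrt{m_1^a/m_0}-1\big)^2+C\zeta .$$
Take expectations under $\mathbb P_0$, and use Lemma 4 and (A.2). We obtain $B\le C\lambda B+C\zeta$. Choose $c_0$ so that $Cc_0\le1/2$. ∎

### A.5. Completion of the proof.

On the event (A.4),
$$M\le Cp^{0.002}\Big(\frac dp\sum_lA_l+p^{-0.23}\Big).$$
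Since $\mathbb EA_l\le\sqrt B\le Cp^{-0.235}$, we get $\mathbb EM\le Cp^{-0.133}=o(\delta)$. By (A.1) and Markov's inequality, the event $E$ that $T$ is the complete transcript has probability $1-o(1)$.

Put $\hat\Theta_{ij}=\hat P_{ij}/\rho-1$, which we may clip to $[-1,1]$. Then $\hat\Theta_{ij}1_E$ is a function of $T$. By (F) and (W), the density of $u_j$ given $\omega$ is $\gamma^0_{ji}e^{O(\Delta\kappa)}$. Therefore
$$|\mathbb E\{\hat\Theta_{ij}1_E\,K(u_i,u_j)\}|\le C\,\mathbb E\chi_{ji}+C\Delta\kappa\le Cp^{-0.235}.$$
It follows that
$$\mathbb E\{\hat\Theta_{ij}-K(u_i,u_j)\}^2\ge\theta^2\,\mathbb P(E)-Cp^{-0.235}.$$
Summing over $i\ne j$ proves Theorem 2. ∎

## Appendix B. Proofs of Lemma 2 and Theorem 1.

### B.1. Proof of Lemma 2.

Take $\ell=1$. Let $F$ be a subspace of dimension $q$. Let $\mathcal K\subset F$ be the symmetric convex hull of the projected $v_j$ and an orthonormal basis of $F$.

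Noise with density proportional to $\exp(-\pi'\|y\|_{\mathcal K})$ makes the projection of $\sum_jx_jv_j$ on $F$ a $\pi'$-private release. Its covariance is $\Sigma=(q+1)(q+2)\pi'^{-2}\Sigma_{\mathcal K}$, where $\Sigma_{\mathcal K}$ is the covariance of the uniform law on $\mathcal K$.

We use three known facts.

1. The symmetric convex hull of at most $2p$ vectors of norm at most one satisfies ${\rm vol}(\mathcal K)^{1/q}\le C\sqrt{\log p}/q$ (Carl and Pajor, 1988).
2. Every convex body satisfies $\det(\Sigma_{\mathcal K})^{1/q}\le C\log(q+1)\,{\rm vol}(\mathcal K)^{2/q}$ (Klartag, 2023).
3. A centred convex body lies in the ellipsoid $\{y:y^\top\Sigma_{\mathcal K}^{-1}y\le q(q+2)\}$ (Kannan, Lovász and Simonovits, 1995).

By the first two, the geometric mean of the eigenvalues of $\Sigma$ is at most $g=C\log^2p/\pi'^2$. Since $\mathcal K$ contains a ball of radius $q^{-1/2}$, the third shows that every eigenvalue is at least $1/(q\pi'^2)$. Averaging logarithms, at least a fraction $c/\log p$ of the eigenvalues are at most $3g$.

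Release only the coordinates along the corresponding eigenvectors. Repeat with independent noise on their orthogonal complement in $F$. Starting from $\mathbb R^m$, this ends within $J=C\log^2p$ steps. Taking $\pi'=\pi/J$ proves the lemma. ∎

### B.2. Proof of Theorem 1.

The case $\sigma\ge d$ is immediate. Assume $\sigma<d$, which implies $\sigma>C_0\log^7p/\pi$.

Let $U$ contain orthonormal eigenvectors of $P$ for the eigenvalues exceeding $\sigma$ in absolute value. There are at most $4d^2/\sigma^2\le m/10$ of them. Put $w=\sqrt{m/p}$ and write $D_t=PV_t+E_t$.

*Noise bounds.* Suppose the rows of $V_t$ have norm at most $\ell$. We claim that, with probability $1-O(p^{-3})$,
$$\|E_t\|_{\rm op}\le\sigma,\qquad\|U^\top E_t\|_{\rm op}\le\sigma w,\qquad\text{every row of $E_t$ has norm at most }\sigma w. \tag{B.1}$$
Condition on $X^1,\dots,X^{t-1}$ and the earlier noise, but not on the assignment of pairs to rounds. Then $V_t$ is fixed, and $X^t$ has independent entries up to symmetry. Apart from negligible rounding, $E_t$ has three parts.

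- *Bias.* The conditional mean of $nX^t_{ij}$ is $P_{ij}+O(\rho^2)$, except on the diagonal and on edges already used, where it is zero. With the required probability, the bias has operator norm $O\{\rho(d+\log p)\}=o(d/\sqrt p)=o(\sigma w)$.
- *Sampling.* The centred entries of $nX^t$ are bounded by $n$ and have variance $O(n\rho)$. Put $a=C(\sqrt{nd\log p}+n\log p)=o(\sigma)$. The matrix Bernstein inequality (Tropp, 2012) bounds the three quantities in (B.1) by $a$, $aw$ and $aw$.
- *Privacy.* The rows are independent, symmetric and log-concave, with covariance at most $s^2I$, where $s=Cw\log^4p/\pi$. With the required probability, all have norm at most $Cs\sqrt m\log p$. Truncation and the matrix Bernstein inequality give the bounds $a'$, $a'w$ and $a'w$, where $a'=Cs\sqrt p\log^2p$. For large $C_0$, $a'\le\sigma/2$.

This proves (B.1).

Set $D_0=0$. Standard Gaussian singular value bounds give the following with probability $1-O(p^{-3})$:

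- $\|G_t\|_{\rm op}\le2\sigma$ and $\|U^\top G_t\|_{\rm op}\le2\sigma w$;
- the rows of $G_t$ have norm at most $2\sigma w$;
- $s_{\min}(Y_t)\ge\sigma/2$ and $s_{\min}(U^\top Y_t)\ge\sigma w/2$.

For the last two bounds, first project away the column space of $D_t$ and the row space of $U^\top D_t$, respectively.

The rows of $PV_t$ have norm at most $2d/\sqrt p\le\sigma w$. Hence the rows of $V_{t+1}$ have norm at most $8w\le\ell$. By induction, with probability $1-O(p^{-2})$ the algorithm does not stop and all these bounds hold.

*Convergence.* Let $H_t=Y_t(U^\top Y_t)^\dagger$, where $\dagger$ denotes the pseudoinverse. Its columns lie in the range of $V_{t+1}$, and
$$U^\top H_t=I,\qquad\|(I-UU^\top)H_t\|_{\rm op}\le8/w .$$
Let $U_1$ contain the columns of $U$ whose eigenvalues exceed $56\sigma$ in absolute value. Let $\Lambda$ be the diagonal matrix of these eigenvalues.

We construct matrices $Z_t$, with columns in the range of $V_t$, such that $U^\top Z_t=U^\top U_1$. Start from $Z_1=H_0U^\top U_1$, which has norm at most $9\sqrt p$. Given $Z_t=V_t\Gamma$, set
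$$Z_{t+1}=\{Y_t\Gamma-H_tU^\top(E_t+G_t)\Gamma\}\Lambda^{-1}.$$
This preserves the constraint. Moreover,
$$\|(Z_{t+1}-U_1)\Lambda\|_{\rm op}\le\{4\sigma+(8/w)(3\sigma w)\}\|Z_t\|_{\rm op}=28\sigma\|Z_t\|_{\rm op}.$$
Thus $\|Z_{t+1}\|_{\rm op}\le1+\|Z_t\|_{\rm op}/2$, and so $\|Z_{n-1}\|_{\rm op}\le3$. It follows that
$$\|(I-V_nV_n^\top)P\|_{\rm op}\le84\sigma+56\sigma,\qquad\|D_nV_n^\top-P\|_{\rm op}\le141\sigma .$$

*Thresholding.* Let $r$ be the number of singular values of $P$ above $141\sigma$, and let $P_r$ be the best approximation to $P$ of rank $r$. The thresholded matrix has rank at most $r$ and is within $564\sigma$ of $P_r$ in operator norm. Hence
$$\|\hat P-P\|_F^2\le Cr\sigma^2+2\|P-P_r\|_F^2\le C\sum_l\min\{\sigma^2,s_l^2(P)\}.$$
The loss never exceeds $4$, so the failure event contributes $O(p^{-2})$. ∎

## Appendix C. Proofs of Theorem 3 and Proposition 1.

*Upper bounds in Theorem 3.* Apply Theorem 1 at level $\min(\pi,1)$. A matrix in $\mathcal B_k$ has rank at most $k$.

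For $\mathcal H_\alpha$, expand $f$ in its first argument on $k$ equal intervals. This gives an approximation of rank at most $k\lceil\alpha\rceil$, with entrywise error $C\rho k^{-\alpha}$. Take $k=\lceil(d^2/\sigma^2)^{1/(2\alpha+1)}\rceil$. When $\sigma\ge d$, use the bound $\mathcal L\le4$.

*Lower bounds in Theorem 3.* Let $k'\ge2$ be a power of two, and let $H$ be the symmetric Sylvester–Hadamard matrix of order $k'/2$. Put
$$K=\theta\,H\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
Its rows sum to zero, and $\lambda=2d\theta^2/k'$.

For $\mathcal B_k$, take the largest such $k'\le\min(k,2d)$, and let $\theta^2=\min\{1/4,c_0k'/(2d)\}$.

For $\mathcal H_\alpha$, take $k'\asymp d^{1/(2\alpha+1)}$ and $\theta=c\,k'^{-\alpha}$. Let $\psi$ be a smooth function with values in $[0,1]$, supported in $(-1/2,1/2)$, with $\psi(0)=1$. Set $\xi_i=(u_i-1/2)/k'$ and
$$f(x,y)=1+\sum_{a,a'}K(a,a')\,\psi(k'x-a+\tfrac12)\,\psi(k'y-a'+\tfrac12).$$
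For small $c$, this function lies in the Hölder ball and $\lambda\le c_0$.

In both cases $\theta^2\ge c/d\gg p^{-1/5}$, so Theorem 2 gives the result. ∎

*Proof of Proposition 1.* (a) Let $\mathcal N$ contain the matrices with at most $\lceil p^{1/3}\rceil$ blocks and entries in $[0,2\rho]$ on a grid of mesh $\rho/p$. Then $\log|\mathcal N|\le Cp\log p$. Every $P$ in either class has an approximation $P^*\in\mathcal N$ with loss $O(1/d)$.

The score $\sum_{i<j}(2X_{ij}P'_{ij}-P_{ij}'^2)$ of $P'\in\mathcal N$ has sensitivity $4\rho$. With probability $1-e^{-p}$, the exponential mechanism (McSherry and Talwar, 2007) maximizes it to within $Cd\log p$.

By Bernstein's inequality and a union bound, with probability $1-e^{-p}$ every $P'\in\mathcal N$ satisfies
$$2\sum_{i<j}(X-P)_{ij}(P'-P^*)_{ij}\le\frac14\sum_{i<j}(P'-P^*)_{ij}^2+Cd\log p .$$
Comparing the scores of the output and of $P^*$ gives (a).

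(b) Use the construction above with $k'=2$ and a constant $\theta$. Each jittered entry has divergence $O(\rho^2)$ from its law under $P_{ij}=\rho$. So the mutual information between $u$ and the release is $O(d^2)=o(p)$.

Mutual information is superadditive over disjoint pairs of independent labels. The average information about $(u_i,u_j)$ therefore tends to zero. By Pinsker's inequality, the Bayes risk tends to $\theta^2$. ∎

## Appendix D. Proof of Theorem 4.

The argument alternates two implications. A transcript that depends weakly on each label cannot produce queries aligned with the labels, as in adaptive data analysis (Dwork et al., 2015). Unaligned queries keep the dependence weak. The second implication uses the duality proof of the dense model theorem (Reingold et al., 2008).

Put $r=C_1\log p$, where $C_1$ is large depending on $A$. Put $\gamma=1/(20k)$ and $\theta=k/(r\sqrt d)$, so that $r\theta\le1$.

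Give each node the label $a$ with probability $\gamma$ for each $a\in[k-1]$, and the label $0$ otherwise. Set
$$P_{ij}=\rho\,[1+\theta\,1\{u_i=u_j\ne0\}].$$

Fix $a$. Condition on the nodes with labels outside $\{0,a\}$, on their labels, and on all their edges. On the remaining nodes, the variables $z_i=1\{u_i=a\}$ are independent Bernoulli with mean at most $1.06\gamma$. Lemma 1 still applies. Let $T_s$ be the first $s$ messages.

For a prefix $t$, a node $i$ and a possible row $x$, let $h_j(x)$ be $\tau_{ij}$ computed with row $i$ equal to $x$ and row $j$ otherwise empty. Let $\mathcal C_i(t)$ be the convex hull of the vectors $\pm h(x)$ over rows with at most $C_2d$ ones. Here $C_2$ is large depending on $\pi$.

Put $\epsilon=c_1/(\theta\rho)$, with $c_1$ small. Call $z$ *regular* for $t$ if $\sum_jz_j\le10\gamma p$ and
$$\sum_jz_jh_j^+\le3\gamma\sum_jh_j^++\epsilon\qquad\text{for all }i\text{ and all }h\in\mathcal C_i(t).$$
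Regularity is preserved when entries of $z$ are changed from one to zero.

*Step 1: an independent vector is regular.* Let $\tilde z$ have independent Bernoulli$(3\gamma)$ entries, and fix $t$. Each $\mathcal C_i(t)$ has at most $e^{Cd\log p}$ extreme points.

Symmetrize, and then remove the positive part by the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12). For $0<\beta\le1$ this gives
$$\mathbb E\exp\Big\{\beta\sup_{h\in\mathcal C_i(t)}\sum_j(\tilde z_j-3\gamma)h_j^+\Big\}\le\exp(Cd\log p+C\gamma p\beta^2).$$
Take $\beta=c\,\epsilon/(\gamma p)$, which is $O(r/\sqrt d)=o(1)$. The condition $kd^2\le p$ gives $\epsilon^2/(\gamma p)\ge cr^2d$. Also $\sum_j\tilde z_j>10\gamma p$ has probability at most $e^{-cd^2}$. Hence $\tilde z$ is irregular with probability at most $e^{-d\log p}$.

*Step 2: regularity bounds likelihood ratios.* Fix $i$ and $X_{-i}$. For $0\le v\le r$, let $\psi(v)$ be the logarithm of the probability of $t$ when row $i$ has independent entries with means $\rho(1+v\theta z_j)$. The values $v=0$ and $v=1$ correspond to $z_i=0$ and $z_i=1$.

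By Lemma 1, $\tau_{ij}=\eta_jh_j(x)$, where $\eta_j\in[e^{-2\pi},e^{2\pi}]$ does not depend on $x$. Suppose $z$ is regular, and let $y$ range over vectors with entries in $[0,3e^{4\pi}\gamma]$. By the minimax theorem,
$$\min_y\max_{h\in\mathcal C_i(t)}\sum_j(z_j-y_j)\eta_jh_j\le\max_{h\in\mathcal C_i(t)}e^{2\pi}\sum_j(z_j-3\gamma)h_j^+\le e^{2\pi}\epsilon .$$
Fix a minimizing $y$, and define $\bar\psi$ as $\psi$ with $y$ in place of $z$.

The derivative of the log-probability of $t$ in the $j$th Bernoulli mean $q_j$ is the posterior mean of
$$\frac{\tau_{ij}-1}{1+q_j(\tau_{ij}-1)}=\eta_jh_j(x)-1+O(\rho).$$
Rows with more than $C_2d$ ones have superpolynomially small posterior probability. Also $\theta\gamma d\rho=o(1)$. Integrating from $y$ to $z$ therefore gives
$$\psi(v)=\bar\psi(v)-v\theta\rho\sum_j(z_j-y_j)+O(c_1v).$$

The second derivative of $\bar\psi$ is a variance minus the posterior mean of the sum of the squared coordinate scores. Hence $\bar\psi''\ge-C\theta^2\gamma^2d\ge-C/r^2$. The linear term above does not affect convexity, so
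$$\psi(r)-\psi(1)\ge(r-1)\{\psi(1)-\psi(0)\}-Cc_1r-C .$$
For small $c_1$, the inequality $\psi(1)-\psi(0)>\log2$ thus forces $\psi(r)-\psi(1)\ge r/2$.

Both $e^{\psi(1)}$ and $e^{\psi(r)}$ are mass functions for $T_s$. Markov's inequality gives
$$\mathbb P\{z\text{ is regular for }T_s,\ z_i=1,\ \psi(1)-\psi(0)>\log2\}\le e^{-r/2}. \tag{D.1}$$

*Step 3: domination.* Restrict $\mathbb P$ to the event that $z$ is regular for $T_s$. Consider a configuration with $z_i=1$ outside the event in (D.1). Changing $z_i$ to zero preserves regularity, and the original configuration has at most $3\gamma$ times the mass of the new one.

Under the restricted measure, the conditional probability of $z_i=1$ given $(T_s,z_1,\dots,z_{i-1})$ is therefore at most $3\gamma$ plus the conditional probability of the event in (D.1). Couple $z$ sequentially to a vector $\tilde z$ independent of $T_s$. For every $g(t,z)\in[0,1]$ that is increasing in $z$, we obtain
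$$\mathbb E[g(T_s,z)1\{z\text{ is regular for }T_s\}]\le\mathbb E\,g(T_s,\tilde z)+pe^{-r/2}. \tag{D.2}$$

*Step 4: regularity persists.* All degrees are at most $4d$ except with superpolynomially small probability. On this event, Lemma 1 bounds the law of the next message by $e^{8\pi d}Q_0$. Here $Q_0$ is its law given $T_s$ when the speaker's row is empty.

Apply (D.2) with
$$g=\min\{1,\ e^{8\pi d}Q_0(z\text{ is irregular after the next message})\}.$$
By Step 1, the probability that regularity is first lost at step $s+1$ is at most $e^{8\pi d-d\log p}+pe^{-r/2}$, plus a superpolynomially small term. Step 1 also gives regularity at $s=0$. Summing over $s\le p^A$, the vector $z$ is regular for $T_R$ with probability $1-O(p^{-10})$.

*Step 5: the risk.* Let $q=\mathbb P(u_i=u_j\ne0\mid T_R)$, computed without the extra conditioning. Apply (D.2) with $g=z_iz_jq$, remove the conditioning, and sum over $a$. This gives
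$$\mathbb Eq^2\le9k\gamma^2\,\mathbb Eq+O(p^{-9})\le\tfrac12\mathbb Eq+O(p^{-9}).$$
Since $\mathbb Eq=(k-1)\gamma^2$, the Bayes risk is at least
$$c\,\theta^2\,\mathbb E\{q(1-q)\}\ge\frac{c\,\theta^2}{k}=\frac{ck}{r^2d}.$$
This proves Theorem 4. ∎
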